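\documentclass[12pt]{iopart}
\usepackage{iopams}

\renewcommand{\vec}{\boldsymbol}
\newcommand{\qw}{Q_\mathrm{w}}
\newcommand{\ncs}{N_\mathrm{CS}}
\newcommand{\nf}{n_\mathrm{F}}
\newcommand{\sgn}{\mathrm{sgn}\,}

\begin{document}

\title{The Chiral Magnetic Effect of slow topological transitions from
weak to strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A gluon field which changes its Chern-Simons number in a magnetic
  field $B$ separates electric charge. We will compute this charge
  analytically, in real time, for localized transitions whose duration
  $\tau$ is long compared to their size $\rho$. The result covers the
  whole crossover from weak to strong fields. For generic
  $\mathrm{SU}(2)$ transitions it is a universal function in which the
  gluon field enters through a single number. In a weak field the charge
  is proportional to $B\rho^{4/3}\tau^{2/3}$, which is parametrically
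  larger than the usual estimate $B\rho^2$. We will also obtain the
  dependence on temperature and quark mass, and the charge correlations.
  Finally we will show that the winding number does not bound the
  separated charge.
\end{abstract}

\section{Introduction}
Gluon fields with a winding number $\qw$ create chirality, and a
magnetic field turns this chirality into a flow of electric charge
\cite{Kharzeev, KMW}. Kharzeev, McLerran and Warringa
\cite{KMW, Warringa} wrote the charge separated by one transition, in
units of $e$, as
\begin{equation}
 |Q| = 2|\qw| \sum_f |q_f|\,\gamma_f ,
 \qquad
 \gamma_f \approx \min\left(2|q_f eB|\rho^2,\,1\right).
\label{eq:kmw}
\end{equation}
Here $q_f$ is the charge of flavor $f$ and $\rho$ is the size of the
transition. The strong-field value $\gamma_f=1$ follows from the
anomaly. The rest is an estimate, which assumes that all quarks with
momentum below $1/\rho$ take part equally. Their predictions for the
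charge correlations in heavy ion collisions are built on its square.

Several related problems have been solved since. Fukushima, Kharzeev and
Warringa obtained the current carried by a thermalized chirality
\cite{FKW}, and the real-time current in a homogeneous color flux tube
\cite{FKW2}. Ba\c{s}ar, Dunne and Kharzeev treated a Euclidean instanton
in a magnetic field in various limits \cite{BDK}. The transport of a
given axial charge can be followed with hydrodynamics \cite{BS}. Shuryak
and Zahed found the quark spectrum of an exploding sphaleron at $B=0$
\cite{SZ}. For the original problem, a localized real-time transition in
a finite magnetic field, the best results we know of are the lattice
simulations of Refs.~\cite{MSS, MMSS} (see Ref.~\cite{Taya} for a recent
review). They use one $\mathrm{SU}(2)$ profile, with a duration of $3/2$
times its size. They find that the charge rises linearly with $B$,
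saturates, and is reduced by a quark mass.

In this article we will derive a formula for $\gamma_f$. As in
Refs.~\cite{MSS, MMSS}, the quarks will move in a prescribed gluon field
and a constant magnetic field. We will not expand in the strength of the
gluon field or choose its shape, and we will keep all Landau levels. Our
small parameter is the ratio of $\rho$ to the duration $\tau$. This
limit is suggested by the weakly coupled plasma, where
$\tau/\rho\sim1/g^2$ up to a logarithm \cite{ASY}. The derivation
consists of an asymptotic expansion, whose remainders we estimate by
power counting, and an exact solution of the leading order.

\section{Crossing the barrier slowly}
Let us start with one massless flavor. We choose the $z$-axis along
$q_f\vec B$ and write $b=|q_feB|$. In the temporal gauge the
right-handed field has the Hamiltonian
\begin{equation}
 H = H_b + W, \qquad H_b=\vec\sigma\cdot(\vec p-\vec a),\qquad
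 W=-g\,\vec\sigma\cdot\vec A(t/\tau,\vec x),
\end{equation}
with $\vec a=\frac{b}{2}(-y,x,0)$. The left-handed field has the
Hamiltonian $-H$. The gluon field $\vec A$ is smooth and vanishes
outside a ball with a radius of order $\rho$. It is zero before the
transition and a static pure gauge afterwards. Initially the levels of
$H_b$ have the occupation $\nf(E)=1/(\rme^{E/T}+1)$. We define $Q$ as
the charge which finally moves along $\vec B$ minus the charge which
moves against it.

The anomaly is realized by levels which cross zero energy \cite{cross}.
Suppose that for $b=0$ the Hamiltonian has a normalized zero mode
$\psi_0$ at $t=0$, where $W=W_0$. We define
\begin{equation}
 \lambda=\langle\psi_0|\partial_tW|\psi_0\rangle,\qquad
 \phi_0=W_0\psi_0,\qquad \chi=\int\rmd^3x\,\phi_0(\vec x).
\end{equation}
Here $\lambda$ is the speed of the level. The constant spin-color vector
$\chi$ describes its tail, since $\psi_0=G_0\phi_0$ with
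$G_0(\vec r)=-\rmi\vec\sigma\cdot\vec r/(4\pi r^3)$. We will assume that
the crossings are generic: they are isolated and nondegenerate, with
$\lambda\neq0$ and $\chi\neq0$. To each of them we can assign a gauge
invariant volume and a corresponding energy,
\begin{equation}
 \mathcal V=\frac{\pi|\chi|^2}{|\lambda|}
 =\frac{16\pi^3}{|\lambda|}\lim_{r\to\infty}r^4|\psi_0|^2,
 \qquad
 E_*=\left(\frac{6\pi^2}{\mathcal V}\right)^{1/3}.
\label{eq:volume}
\end{equation}
For a fixed shape $\mathcal V\propto\rho^2\tau$. We will take the limit
\begin{equation}
 \epsilon=(\rho/\tau)^{1/3}\to0
 \quad\mbox{with $b/E_*^2$ and $T/E_*$ fixed but arbitrary.}
\label{eq:limit}
\end{equation}
In units with $\rho=1$ we therefore count $E\sim\epsilon$,
$b\sim\epsilon^2$, $\lambda\sim\epsilon^3$ and
$t\sim E/\lambda\sim\epsilon^{-2}$. The solution in the next section
will confirm that these are the relevant energies.

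The Dirac equation is equivalent to $\psi=\psi_\mathrm{in}+GW\psi$. Here
$G=(E+\rmi0-H_b)^{-1}$ with $E=\rmi\partial_t$, and $\psi_\mathrm{in}$
solves the equation without gluons. We only need $G$ between two points
in the ball. Let us write $G=(E+H_b)(E^2-H_b^2)^{-1}$ and use the proper
time representation \cite{Schwinger}. For imaginary $E$ it reads
\begin{equation}
\fl
 (E^2-H_b^2)^{-1}=-\rme^{\rmi\Phi}\int_0^\infty
 \frac{\rmd s\;bs}{(4\pi s)^{3/2}}\,(\coth bs+\sigma_3)
 \exp\left(E^2s-\frac{r_z^2}{4s}-\frac{br_\perp^2}{4}\coth bs\right),
\end{equation}
where $\vec r$ is the separation of the points and $\Phi=O(b)$ is the
line integral of $\vec a$ between them. The integral equals
$1/(4\pi r)+C-(E^2+b\sigma_3)r/(8\pi)+O(\epsilon^3)$, with
\begin{equation}
 C=\int_0^\infty\frac{\rmd s}{(4\pi s)^{3/2}}
 \left[bs\,(\coth bs+\sigma_3)\,\rme^{E^2s}-1\right]=O(\epsilon).
\end{equation}
Acting with $E+H_b$ we find
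\begin{equation}
 G=G_0-\frac{E}{4\pi r}+E^2G_2+b\,G_3+M(E)+O(\epsilon^3).
\label{eq:green}
\end{equation}
The kernels $G_2$ and $G_3$ are Hermitian and independent of $E$ and
$b$. The Landau levels enter only through $M=-EC$, which does not depend
on position. We expand $\coth bs=1+2\sum_{n\geq1}\rme^{-2nbs}$ and
continue to real $E$. The anti-Hermitian part of $M$ is then
$-\rmi\pi D(E)$, where
\begin{equation}
\fl
 D(E)=\langle\vec 0|\delta(E-H_b)|\vec 0\rangle
 =\frac{b}{4\pi^2}\left[\frac{1+\sigma_3}{2}
 +\sum_{n=1}^{n_E}\frac{|E|}{\sqrt{E^2-2nb}}\right],
 \qquad n_E=\left\lfloor\frac{E^2}{2b}\right\rfloor .
\label{eq:dos}
\end{equation}

Now we project on the zero mode, as is done for pair creation in
overcritical potentials \cite{PD}. On the ball $G_0W_0$ is compact, and
$1-G_0W_0$ has the right null vector $\psi_0$ and the left null vector
$\phi_0$. Hence it has a bounded inverse $R$ between their orthogonal
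complements, which we extend by $R\phi_0=0$. With $K=GW-G_0W_0$ the
Dirac equation becomes $\psi=c(t)\psi_0+R(K\psi+\psi_\mathrm{in})$,
together with the condition
$\langle\phi_0|K\psi+\psi_\mathrm{in}\rangle=0$. Eliminating $\psi$
gives
\begin{equation}
\fl
 L\,c=\langle\phi_0|(1-KR)^{-1}|\psi_\mathrm{in}\rangle,
 \qquad
 L=-\langle\phi_0|K(1-RK)^{-1}|\psi_0\rangle .
\label{eq:project}
\end{equation}

Since $K=O(\epsilon)$ we can expand $L$. The kernel $1/(4\pi r)$ is
$G_0^2$, and $\langle\phi_0|G_0^2|\phi_0\rangle=1$. The first order is
therefore $E-\lambda t$. The second order consists of
$-\chi^\dagger M\chi$, a term linear in $b$, and a quadratic form in $E$
and $t/\tau$. Dividing this form by $E-\lambda t$ leaves a remainder
proportional to $E^2$, so that
\begin{equation}
\fl
 L=(1+\ell)\left[E-\lambda t-\Sigma(E)\right]+O(\epsilon^3),
 \qquad
 \Sigma(E)=r_1E^2+r_2b+\chi^\dagger M(E)\chi ,
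\end{equation}
with $\ell=O(\epsilon)$.

The constants $r_1$ and $r_2$ are real. To see this, let $\tilde G$ be
the first four terms of Eq.~(\ref{eq:green}), freeze $t$, and solve
$\psi=\tilde G(E)W\psi$ for a small complex $E$. With $\phi=W\psi$ we
have
$0=\mathrm{Im}\langle\phi|\psi\rangle
=\mathrm{Im}\langle\phi|\tilde G|\phi\rangle
=-[1+O(\epsilon)]\,\mathrm{Im}\,E$.
So the root of $E=\lambda t+r_1E^2+r_2b+\ldots$ is real for all small
$t/\tau$ and $b$, which requires real $r_1$ and $r_2$.

To leading order we have arrived at
\begin{equation}
\fl
 \left[\rmi\partial_t-\lambda t-\Sigma(\rmi\partial_t)\right]c(t)
 =\chi^\dagger\psi_\mathrm{in}(t,\vec 0),
 \qquad
 \mathrm{Im}\,\Sigma(E)=-\pi\chi^\dagger D(E)\chi .
\label{eq:level}
\end{equation}
The outgoing wave is radiated by the source $W\psi$, which at these
wavelengths equals $c(t)\chi\,\delta^3(\vec x)$. For $b=0$ the width of
the level is proportional to $E^2$, as is known for impurity resonances
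in Dirac semimetals \cite{NHS}.

Let us estimate what has been left out. The terms of order $\epsilon^3$
in $L$ include the effects of operator ordering, because
$[E,t/\tau]=\rmi\epsilon^3$. They act during a time $\epsilon^{-2}$ and
so change the amplitudes by $O(\epsilon)$. The factor $1+\ell$, the
finite extent of $\phi_0$, and the terms containing $K$ in the source
and in the driving term give corrections of the same order. Near a
Landau threshold $E_n$ one has $M\sim\epsilon^{5/2}|E-E_n|^{-1/2}$. The
finite duration cuts this off at $|E-E_n|\sim1/\tau$, where
$M\sim\epsilon$ is still small. The terms quadratic in $M$ contribute
$\int\rmd E\,|M|^2/\lambda=O(\epsilon^2\ln\epsilon)$.

Away from the crossings $1-G_0W$ is invertible. A soft quark is then
scattered with an amplitude of order $D\sim\epsilon^2$, and its energy
changes by $O(1/\tau)$. During the time $\tau$ only $O(1)$ wave packets
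per partial wave lie that close to a Fermi level, so the charge moved in
this way is $O(\epsilon^2)$. Levels with $|E|\gg E_*,T$ mix only with
equally occupied levels, because the spectrum of a smooth field falls
faster than any power above the frequency $1/\tau$. Hence
Eq.~(\ref{eq:level}) determines $Q$ up to terms of order $\epsilon$.

\section{Emitting a quark}
Equation~(\ref{eq:level}) describes a level which moves linearly through
a continuum. This is the problem of Demkov and Osherov \cite{DO}.
Keeling, Shytov and Levitov showed for a quantum dot that such a level
adds exactly one particle to a Fermi sea, and noted that this remains
true for an energy dependent coupling \cite{KSL}. We will need the state
of this particle when there are many channels, so we give the solution
here. We take $\lambda>0$.

Let $u_{Ei}$ be the eigenfunctions of $H_b$, normalized to
$\delta_{ij}\delta(E-E')$. The label $i$ contains the Landau level, the
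orbit, the direction of motion and the color. We denote the incoming
amplitudes by $a_i(E)$ and define $y_i(E)=u_{Ei}^\dagger(\vec 0)\chi$,
so that $|y|^2=\chi^\dagger D\chi$. With
$c(t)=\int\rmd E\,\tilde c(E)\rme^{-\rmi Et}$ we have
\begin{equation}
 (E-\Sigma+\rmi\lambda\partial_E)\,\tilde c=y^\dagger a,
 \qquad
 a^\mathrm{out}=a-2\pi\rmi\,y\,\tilde c .
\end{equation}
The only bounded solution is
\begin{equation}
 \tilde c(E)=-\frac{\rmi}{\lambda}\int_{-\infty}^E\rmd E'\,
 \rme^{\rmi\vartheta(E)-\rmi\vartheta(E')}\,
 \rme^{-[X(E)-X(E')]/2}\,y^\dagger(E')a(E'),
\end{equation}
where $\rmd\vartheta/\rmd E=(E-\mathrm{Re}\,\Sigma)/\lambda$ and
\begin{equation}
 X(E)=\frac{2\pi}{\lambda}\int_0^E\rmd E'\,\chi^\dagger D(E')\chi .
\label{eq:X}
\end{equation}

Amplitudes orthogonal to $y$ are not affected. For the remaining one we
use $X$ as the variable and define
$\alpha=\rme^{-\rmi\vartheta}y^\dagger a/(|y|\sqrt{\rmd X/\rmd E})$,
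which preserves the norm. The $S$-matrix then contains no parameters:
\begin{equation}
 (S\alpha)(X)=\alpha(X)-\int_{-\infty}^X\rmd X'\,
 \rme^{-(X-X')/2}\alpha(X').
\end{equation}
It multiplies $\rme^{\rmi kX}$ by $(2\rmi k-1)/(2\rmi k+1)$, so it is
unitary.

Now fill all levels below an energy $\mu$, and write $X_\mu=X(\mu)$. The
operator $S$ maps functions supported on $X>X_\mu$ to functions of the
same kind. This means that no holes are created. The newly occupied
states are the functions $h$ on $X>X_\mu$ which are orthogonal to this
image. They obey
$h(X)=\int_X^\infty\rmd X'\,\rme^{-(X'-X)/2}h(X')$. Differentiation
gives $h'=-h/2$, and $h=\rme^{-(X-X_\mu)/2}$ is indeed a normalized
solution. Hence exactly one quark is added. At each energy its channel
amplitudes are proportional to $y_i(E)$, and its spectrum is
\begin{equation}
 \frac{\rmd N}{\rmd E}=\theta(E-\mu)\,\frac{\rmd X}{\rmd E}\,
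 \rme^{X(\mu)-X(E)} .
\label{eq:spectrum}
\end{equation}
The constants $r_1$ and $r_2$ appear only in the phase $\vartheta$ and
have dropped out. The outgoing one-particle density matrix is linear in
the incoming one, and $\nf(E)=\int\rmd\mu\,[-\nf'(\mu)]\,\theta(\mu-E)$.
So at finite temperature we only have to average over $\mu$ with the
weight $-\nf'(\mu)$.

For $b\to0$, Eqs.~(\ref{eq:dos}) and (\ref{eq:X}) give $X=(E/E_*)^3$.
The quark therefore leaves with an energy of order
$(\rho^2\tau)^{-1/3}$. This is far below the scale $1/\rho$ assumed in
Eq.~(\ref{eq:kmw}), so the quark is much easier to polarize.

\section{The Chiral Magnetic Effect of a slow transition}
To find the separated charge we need the direction in which the quark
moves. In the lowest Landau level the velocity along $z$ is $v=1$. Every
higher level has two branches, with $v=\pm\sqrt{E^2-2nb}/|E|$. Each
branch contributes $b(1+v\sigma_3)/(8\pi^2|v|)$ to Eq.~(\ref{eq:dos}).
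If we weight the branches with $\sgn v$ we obtain
\begin{equation}
 D_s(E)=\frac{b}{8\pi^2}\left[1+(2n_E+1)\sigma_3\right].
\end{equation}
At a given energy the mean of $\sgn v$ is
$\chi^\dagger D_s\chi/\chi^\dagger D\chi$. We call its average over the
spectrum $\gamma_f$.

The left-handed field has the same eigenfunctions, with opposite
energies and velocities. Its level moves downwards. Since
$1-\nf(-E)=\nf(E)$, it emits an antiquark with the same spectrum and the
opposite mean direction, which doubles $Q$. For $\lambda<0$ the two
fields exchange their roles. One crossing therefore gives
\begin{equation}
 Q=2\,\sgn\lambda\,\sum_f|q_f|\,\gamma_f .
\label{eq:Q}
\end{equation}
For a transition with a single crossing $\sgn\lambda=-\qw$, in the
convention $N_L-N_R=2\qw$ of Ref.~\cite{Warringa}.

Let us now introduce $x=E/\sqrt{2b}$, the spin polarization
$P=\chi^\dagger\sigma_3\chi/|\chi|^2$ of the tail, and
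\begin{equation}
\fl
 \nu(x)=x+2\,\sgn x\sum_{1\leq n\leq x^2}\sqrt{x^2-n},
 \qquad
 \kappa=\frac{\mathcal V\,|2q_feB|^{3/2}}{8\pi^2}
 =\frac34\left(\frac{2b}{E_*^2}\right)^{3/2}.
\end{equation}
Then $X=\kappa[\nu(x)+Px]$. With $w(x)=-\rmd\nf(\sqrt{2b}\,x)/\rmd x$,
Eq.~(\ref{eq:spectrum}) gives our main result,
\begin{equation}
\fl
 \gamma_f=\kappa\int_{-\infty}^\infty\rmd x'\,w(x')
 \int_{x'}^\infty\rmd x\,
 \left[1+(2\lfloor x^2\rfloor+1)P\right]
 \rme^{-\kappa[\nu(x)-\nu(x')+P(x-x')]} .
\label{eq:main}
\end{equation}
It holds in the limit (\ref{eq:limit}) for any generic crossing. All
limits below refer to this expression.

If the gluon field lies in an $\mathrm{SU}(2)$ subgroup acting on two
colors, as for the usual sphalerons, then $P=0$ whatever its shape.
Indeed, complex conjugation followed by the second Pauli matrix in both
spin and color reverses $\vec p$, $\vec\sigma$ and the generators $t_a$.
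It thus commutes with $G_0$ and $W_0$. The zero mode is nondegenerate,
so $\chi$ is mapped to itself up to a phase, and
$\chi^\dagger\vec\sigma\chi$ must vanish. From now on we take $P=0$
unless stated otherwise. At $T=0$ we then have
\begin{equation}
 \gamma_f=F(\kappa)=\kappa\int_0^\infty\rmd x\,
 \exp\Big[-\kappa\Big(x+2\sum_{1\leq n\leq x^2}\sqrt{x^2-n}\Big)\Big].
\label{eq:F}
\end{equation}

An integration by parts turns this into
$F=\int_0^\infty\rmd X\,X\rme^{-X}\,x/\nu(x)$, with $x$ fixed by
$\nu(x)=X/\kappa$. The ratio $x/\nu(x)$ is the fraction of the states
between $0$ and $E$ which belong to the lowest Landau level. This is the
polarization of Ref.~\cite{KMW} for equally weighted states. So the
picture behind Eq.~(\ref{eq:kmw}) is correct, provided that the cutoff
$1/\rho$ is replaced by a definite distribution of cutoffs around $E_*$.
The ratio equals $1$ for $x\leq1$ and decreases for $x>1$. Hence $F$ is
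strictly increasing and smaller than $1$.

In a weak field large $x$ dominates. Comparing the sum with an integral
gives $|\nu(x)-4x^3/3|\leq|x|$, and therefore
\begin{equation}
 \gamma_f\simeq\left(\frac34\right)^{1/3}\Gamma(4/3)\,\kappa^{2/3}
 =\frac{\Gamma(1/3)}{2}\,\frac{|q_feB|}{E_*^2},
 \qquad\kappa\ll1 .
\label{eq:weak}
\end{equation}
In a strong field we use
$1-F=\kappa\int_1^\infty\rmd x\,(\rme^{-\kappa x}-\rme^{-\kappa\nu})$
and $\nu(1+\delta)\simeq1+\sqrt{8\delta}$. This gives
\begin{equation}
 1-\gamma_f\simeq\rme^{-\kappa}\left(1-\frac{1}{4\kappa}\right),
 \qquad\kappa\gg1 .
\end{equation}
The maximal value is thus approached exponentially in $B^{3/2}$.

A general $\mathrm{SU}(3)$ field behaves in nearly the same way after
averaging over its orientation, which removes the terms odd in $P$. For
$T=0$ and $\kappa\ll1$ the even part of Eq.~(\ref{eq:main}) is
$\kappa\int_0^\infty\rmd x\,(1-2\kappa P^2x^3)\,\rme^{-4\kappa x^3/3}$.
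This is Eq.~(\ref{eq:weak}) times $1-P^2/2$. The average of $P^2$ is at
most $1/3$, so the factor lies between $5/6$ and $1$.

As an example, consider a transition which near its crossing runs
through the slices $x_4=4\rho t/(3\tau)$ of an instanton of size $\rho$
\cite{BPST}. This choice makes $|\rmd\ncs/\rmd t|=1/\tau$ at $t=0$. At
that moment
\begin{equation}
\fl
 gA_i^a=\frac{2\varepsilon_{aij}x_j}{r^2+\rho^2},\qquad
 g\,\partial_tA_i^a=\pm\frac{16\rho^3}{3\tau}\,
 \frac{\delta_{ai}}{(r^2+\rho^2)^2},\qquad
 \psi_0=\frac{\sqrt\rho}{\pi}\,\frac{\zeta}{r^2+\rho^2}.
\end{equation}
Here $\zeta$ is the spin-color singlet, for which
$\zeta^\dagger\sigma_it_a\zeta=-\delta_{ia}/2$. In the singular gauge the
field falls as $\rho^2/r^3$, so it can be cut off at a large radius with
a negligible change of $\mathcal V$. From
$\int\rmd^3x\,(r^2+\rho^2)^{-4}=\pi^2/(8\rho^5)$ we get
$|\lambda|=1/(\rho\tau)$. Then Eq.~(\ref{eq:volume}) gives
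$\mathcal V=16\pi\rho^2\tau$, and in a weak field
\begin{equation}
\fl
 \gamma_f\simeq\frac{\Gamma(1/3)}{2}
 \left(\frac{8\tau}{3\pi\rho}\right)^{2/3}|q_feB|\rho^2
 \approx1.20\left(\frac{\tau}{\rho}\right)^{2/3}|q_feB|\rho^2 .
\label{eq:example}
\end{equation}
This replaces $2|q_feB|\rho^2$ in Eq.~(\ref{eq:kmw}).

Next we turn to the temperature, which does not appear in
Eq.~(\ref{eq:kmw}). For $T\gg E_*,\sqrt b$ we can put $w=\sqrt{2b}/(4T)$
in Eq.~(\ref{eq:main}). In a weak field this gives
$\gamma_f=3bI/(8E_*T)$, where $I$ is the integral of
$\exp(z'^3-z^3)$ over $z>z'$. At fixed $d=z-z'$ the integral is
Gaussian, so that
$I=\int_0^\infty\rmd d\,\sqrt{\pi/(3d)}\,\rme^{-d^3/4}$. We find
\begin{equation}
\fl
 \gamma_f\simeq\frac{2^{1/3}\sqrt\pi\,\Gamma(1/6)}{8\sqrt3}\,
 \frac{|q_feB|}{E_*T}\approx0.90\,\frac{|q_feB|}{E_*T},
 \qquad\sqrt b\ll E_*\ll T .
\label{eq:hot}
\end{equation}
For $\kappa\gg1$ the inner integral in Eq.~(\ref{eq:main}) tends to
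$1/[\kappa\nu'(x')]$, which gives
\begin{equation}
\fl
 \gamma_f\simeq\frac{\sqrt{2|q_feB|}}{4T}
 \int_{-\infty}^\infty\frac{\rmd x}{\nu'(x)},
 \qquad E_*\ll\sqrt b\ll T .
\end{equation}
The integral lies between $2$ and $3$, because $\nu'=1$ for $|x|<1$ and
$\nu'\geq(2|x|-1)^2$ otherwise. In this regime the charge grows as
$\sqrt B$ and does not depend on the size or speed of the transition.

These results can be compared with the equilibrium current. For $P=0$
only the lowest Landau level carries a net current, and it does so with
$v=1$. The volume integral of the current is therefore equal to $Q$. If
we replaced our spectrum by a thermalized excess, proportional to
$-\nf'\,\mathrm{tr}\,D$, we would get $\gamma_f=3b/(2\pi^2T^2)$ in a
weak field. This is the result of Ref.~\cite{FKW}.
Equation~(\ref{eq:hot}) is larger by a factor of about $5.9\,T/E_*$.
Newly created chirality thus carries much more current than the same
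chirality after thermalization.

Finally let us give the quark a mass with $m_f^2$ of order $|\lambda|$,
at $T=0$. To first order this adds $-m_f\gamma^0/(4\pi r)$ to the
propagator of the Dirac field. In Eq.~(\ref{eq:project}) this term
couples the right-handed level $\lambda t$ to the left-handed level
$-\lambda t$ with matrix element $m_f$. Since
$m_f\sim\epsilon^{3/2}\ll E_*$, the continuum is unchanged to leading
order. The two levels mix during a time
$|\lambda|^{-1/2}\sim\epsilon^{-3/2}$, while their decay takes a time
$\epsilon^{-2}$. The two processes therefore factorize. The rising level
arrives filled and the falling one empty. By the Landau-Zener formula
\cite{LZ} they stay so with probability $\exp(-\pi m_f^2/|\lambda|)$,
and then they decay as before. Otherwise they exchange their occupations
and nothing is emitted. Hence
\begin{equation}
 \gamma_f=\rme^{-\pi m_f^2/|\lambda|}\,F(\kappa).
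\end{equation}
In our example the suppression factor is $\exp(-\pi m_f^2\rho\tau)$, so
a mass can matter even if $m_f\rho\ll1$. The linear rise, the saturation
and the mass suppression agree qualitatively with
Refs.~\cite{MSS, MMSS}. The transitions simulated there are too fast for
a quantitative comparison.

\section{The implications for charge correlations}
Experiments measure correlations between pairs of charged particles
\cite{Voloshin}. Let $\Delta_\pm$ be the amount of positive or negative
charge moving along $\vec B$ minus the amount moving against it. In
Refs.~\cite{KMW, Warringa} the second moments were obtained by squaring
the mean. Without screening this gives same-sign and opposite-sign
correlations of equal magnitude.

For massless quarks at $T=0$ we know the complete final state, so we can
compute these moments directly. Every flavor yields one positive and one
negative particle. They belong to different fields, so in a given
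background their directions are independent. These directions take the
values $\pm1$, with opposite means of magnitude $\gamma_f$. One crossing
therefore contributes
\begin{equation}
\fl
 \langle\Delta_+\Delta_-\rangle=-\Big(\sum_f|q_f|\gamma_f\Big)^2,
 \qquad
 \langle\Delta_\pm^2\rangle=\sum_fq_f^2
 +\sum_{f\neq f'}|q_fq_{f'}|\,\gamma_f\gamma_{f'} .
\end{equation}
The term $\sum_fq_f^2$ correlates a particle with itself and is absent
from a pair correlator. The same-sign signal hence comes only from
different flavors. For up and down quarks its magnitude relative to the
opposite-sign signal is $8/25$ in a weak field, where
$\gamma_f\propto|q_f|$, and $4/9$ in a strong field. For three massless
flavors the ratios are $1/2$ and $5/8$. Independent transitions with
random signs add their contributions, so these ratios also hold for a
dilute gas of transitions. In the example of Eq.~(\ref{eq:example}) the
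weak-field opposite-sign signal is $0.36\,(\tau/\rho)^{4/3}$ times the
one which follows from Eq.~(\ref{eq:kmw}).

It was argued in Ref.~\cite{KMW} that the strong-field value is an upper
limit for any gluon field, $|Q|\leq2|\qw|\sum_f|q_f|$. We can now see
that this fails in a finite magnetic field. Let the gluon field cross
the barrier and then return along the same path at a different speed.
The crossings are separated by a time of order $\tau$, which is much
longer than the emission time $\epsilon\tau$. The first quarks have then
left, and the two contributions add. The winding number is zero, but at
$T=0$
\begin{equation}
 |Q|=2\sum_f|q_f|\,\left|F(\kappa_{f,1})-F(\kappa_{f,2})\right|,
\end{equation}
where $\kappa_{f,1}$ and $\kappa_{f,2}$ belong to the two crossings.
This is nonzero because $F$ is strictly increasing. For
$\kappa_{f,1}\gg1\gg\kappa_{f,2}$ it approaches $2\sum_f|q_f|$, and the
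cycle can be repeated. The effect is also present for spherically
symmetric gluon fields, so it survives an average over orientations.

\section{Conclusions}
We have computed the charge separated by a slow localized transition,
from weak to strong magnetic fields. The result is Eq.~(\ref{eq:main}).
The gluon field enters only through the speed of the crossing level and
the tail of its zero mode. The field needed for a large effect is
$|q_feB|\sim(\rho^2\tau)^{-2/3}$, which is parametrically smaller than
$1/\rho^2$. The methods of Refs.~\cite{MSS, MMSS} could test this. For
increasing duration, the data for different profiles should collapse on
the curve (\ref{eq:F}) without any adjustable parameter.

Our calculation does not give a number for the correlators measured in
heavy ion collisions. Its corrections decrease only as
$(\rho/\tau)^{1/3}$. We have also assumed a smooth gluon field,
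$T\rho\ll1$, no rescattering of the quarks, and a magnetic field which
is constant during the emission. These conditions are not met in the
plasma produced in a collision. Since the enhancement is carried by soft
quarks, it would be most useful to include their rescattering next. This
would connect Eq.~(\ref{eq:hot}) to the equilibrium current.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Kharzeev} Kharzeev D 2006 {\it Phys. Lett.} B {\bf 633} 260
\bibitem{KMW} Kharzeev D E, McLerran L D and Warringa H J 2008
  {\it Nucl. Phys.} A {\bf 803} 227 (arXiv:0711.0950)
\bibitem{Warringa} Warringa H J 2008 Implications of
  $\mathcal{CP}$-violating transitions in hot quark matter on heavy ion
  collisions (arXiv:0805.1384)
\bibitem{FKW} Fukushima K, Kharzeev D E and Warringa H J 2008
  {\it Phys. Rev.} D {\bf 78} 074033
\bibitem{FKW2} Fukushima K, Kharzeev D E and Warringa H J 2010
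  {\it Phys. Rev. Lett.} {\bf 104} 212001
\bibitem{BDK} Ba\c{s}ar G, Dunne G V and Kharzeev D E 2012
  {\it Phys. Rev.} D {\bf 85} 045026 (arXiv:1112.0532)
\bibitem{BS} de Bruin L and Schlichting S 2023 arXiv:2309.01726
\bibitem{SZ} Shuryak E and Zahed I 2003 {\it Phys. Rev.} D {\bf 67}
  014006 (arXiv:hep-ph/0206022)
\bibitem{MSS} M\"uller N, Schlichting S and Sharma S 2016
  {\it Phys. Rev. Lett.} {\bf 117} 142301 (arXiv:1606.00342)
\bibitem{MMSS} Mace M, Mueller N, Schlichting S and Sharma S 2017
  {\it Phys. Rev.} D {\bf 95} 036023 (arXiv:1612.02477); see also
  arXiv:1704.05887
\bibitem{Taya} Taya H 2026 Schwinger effect in QCD and nuclear physics
  (arXiv:2603.07847)
\bibitem{ASY} Arnold P, Son D and Yaffe L G 1997 {\it Phys. Rev.} D
  {\bf 55} 6264; B\"odeker D 1998 {\it Phys. Lett.} B {\bf 426} 351
\bibitem{cross} Christ N H 1980 {\it Phys. Rev.} D {\bf 21} 1591;
  Kunz J and Brihaye Y 1993 {\it Phys. Lett.} B {\bf 304} 141
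  (arXiv:hep-ph/9302313)
\bibitem{Schwinger} Schwinger J 1951 {\it Phys. Rev.} {\bf 82} 664
\bibitem{PD} Pickl P and D\"urr D, arXiv:hep-th/0609200 and
  arXiv:0704.2133
\bibitem{NHS} Nandkishore R, Huse D A and Sondhi S L 2014
  {\it Phys. Rev.} B {\bf 89} 245110
\bibitem{DO} Demkov Yu N and Osherov V I 1968 {\it Sov. Phys. JETP}
  {\bf 26} 916
\bibitem{KSL} Keeling J, Shytov A V and Levitov L S 2008
  {\it Phys. Rev. Lett.} {\bf 101} 196404 (arXiv:0804.4281)
\bibitem{BPST} Belavin A A, Polyakov A M, Schwartz A S and Tyupkin Yu S
  1975 {\it Phys. Lett.} B {\bf 59} 85
\bibitem{LZ} Landau L D 1932 {\it Phys. Z. Sowjetunion} {\bf 2} 46;
  Zener C 1932 {\it Proc. R. Soc.} A {\bf 137} 696
\bibitem{Voloshin} Voloshin S A 2004 {\it Phys. Rev.} C {\bf 70} 057901
\end{thebibliography}

\end{document}
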